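# Conjugates without the Borchers property: a short proof of Ruzzi's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzzi determined which localized transportable bimodules of a Haag-dual net have conjugates, assuming that the local algebras are properly infinite but not assuming the Borchers property. We give a short, self-contained proof. It rests on *frames*, which express the selection criterion with the roles of the two representations exchanged. A frame inverts a simple object by an explicit formula. The argument also characterizes the objects with conjugates without any assumption on the type of the local algebras.

## 1. The theorem

### Setting

The letters $a,b,c,o$ denote open double cones in four-dimensional Minkowski space, and $\perp$ denotes spacelike separation. Let $a\mapsto\mathfrak A(a)$ be an isotonous net of von Neumann algebras on a separable Hilbert space $H$. Let $\mathfrak A$ be the C\*-algebra generated by all the $\mathfrak A(b)$, and $\mathfrak A(a^\perp)$ the one generated by those with $b\perp a$. We assume irreducibility and Haag duality:
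$$\mathfrak A'=\mathbb C1,\qquad \mathfrak A(a^\perp)'=\mathfrak A(a).$$

Let $\rho:\mathfrak A\to M_n(B(H))$ be a \*-homomorphism, not necessarily unital, and put $1_\rho=\rho(1)$. It is *localized in* $o$ if $\rho(A)=A1_\rho$ for $A\in\mathfrak A(o^\perp)$. Here and below, an operator multiplies a matrix entrywise. An *arrow* $T\in(\rho,\sigma)$ is an operator matrix with $T=1_\sigma T1_\rho$ and $T\rho(A)=\sigma(A)T$ for all $A\in\mathfrak A$. It is *unitary* if $T^*T=1_\rho$ and $TT^*=1_\sigma$.

An *object* is a localized morphism that, for every $a$, is unitarily equivalent to one localized in $a$. The objects form a tensor C\*-category with unit $\iota=\mathrm{id}$, product $\times$ and symmetry $\varepsilon$, recalled in Section 2. A *conjugate* of $\rho$ is an object $\sigma$ with arrows $R\in(\iota,\sigma\rho)$ and $\bar R\in(\iota,\rho\sigma)$ such that
$$(\bar R^*\times1_\rho)(1_\rho\times R)=1_\rho,\tag{C1}$$
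$$(1_\sigma\times\bar R^*)(R\times1_\sigma)=1_\sigma.\tag{C2}$$

The restriction of $\rho$ to $\mathfrak A(a^\perp)$ has a unique normal extension ${}_a\rho$ to $\mathfrak A(a)'=\mathfrak A(a^\perp)''$. It is ${}_a\rho(A)=U^*AU$, where $U$ is a unitary from $\rho$ to an object localized in $a$. We use the following terms.

- $\rho$ is *irreducible* if $(\rho,\rho)=\mathbb C1_\rho\ne0$.
- $\rho$ is *doubly faithful* if every ${}_a\rho$ is injective.
- $\gamma$ is *simple* if $\varepsilon(\gamma,\gamma)=\pm1_{\gamma^2}$.
- A *determinant* of $\rho$ is a nonzero simple object $P\rho^d(\cdot)$, where $d\ge1$ and $P\in(\rho^d,\rho^d)$ is the symmetrizer or the antisymmetrizer.

Ruzzi's category $\mathcal B_{\rm fh}$ consists of the finite direct sums of irreducible objects that have a doubly faithful determinant [Ru, Definition 3.18].

**Ruzzi's theorem** [Ru, Theorems 4.1 and 4.4]. *Every object with a conjugate belongs to $\mathcal B_{\rm fh}$. If the local algebras are properly infinite, then every object of $\mathcal B_{\rm fh}$ has a conjugate.*

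### What we prove

A *frame for $\rho$ at $a$* is a finite or countable family of bounded operators $v_i:H\to H^n$ such that
$$\rho(A)v_i=v_iA\quad(A\in\mathfrak A(a^\perp)),\qquad \sum_i v_i^*v_i=1\ \text{ strongly}.$$
Call $\rho$ *full* if it has a finite frame at every $a$. Thus $\rho$ is full when, on each $\mathfrak A(a^\perp)$, the reference representation is contained in a finite multiple of $\rho$.

**Theorem.**

**(A)** *An object has a conjugate if and only if it is a finite direct sum of irreducible objects that have a full determinant.*

**(B)** *Full objects are doubly faithful. If the local algebras are properly infinite, then doubly faithful objects are full.*

Ruzzi's theorem follows at once. He also expresses his criterion through *homogeneity* [Ru, Proposition 3.19]. Section 6 recovers that version, and is not needed for the Theorem.

### Previous work and what is new

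Under the Borchers property, finite statistics implies the existence of conjugates, by Doplicher, Haag and Roberts [DHR]. Ruzzi's is the only proof of his theorem that I know. One step, from an invertible determinant to a conjugate, is purely categorical. It is treated by Doplicher and Roberts [DR, Lemma 3.6] when the determinant is trivial, and by Coulembier [Co] in general. Etingof and Penneys [EP] prove a related rigidity criterion. These results do not say when a simple bimodule is invertible, which is the issue once the Borchers property is dropped.

The new points here are the use of frames and criterion (A), which has no infiniteness hypothesis. The two proofs compare as follows.

| Step | In [Ru] | Here |
|---|---|---|
| A conjugate gives determinants | Standard solutions from [LR] and the classification of statistics from [DHR] | One norm inequality and Lemma 3 |
| These are doubly faithful | Cocycles, the presheaf category, three kinds of left inverse, homogeneity | The blocks of one arrow form a frame |
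| Inverting a simple object | Left inverses built by extending states, their multiplicativity, comparison of projections, then [DHR] | Formula (3) and an explicit inverse object |

Several ingredients are classical, and I prove each in the form needed. Lemma 2 adapts the fact from [DHR] that simple unital morphisms are automorphisms. Lemma 3 condenses the statistics computation of [DHR] and [DR]. Its use to solve (C1) parallels [EP]. Inequality (8) is of Pimsner–Popa type, as in [LR]. The passage from (C1) to (C2) is folklore; see [Ke].

Only textbook facts are used without proof. The main ones are polar decomposition, the Schwarz inequality for unital completely positive maps, and the existence in a properly infinite von Neumann algebra of a sequence of isometries with orthogonal ranges.

## 2. Conventions

Suppose that $\rho,\sigma$ are localized in $o$. The entries of any arrow in $(\rho,\sigma)$, and of $\rho(A)$ for $A\in\mathfrak A(o)$, commute with $\mathfrak A(o^\perp)$. So they lie in $\mathfrak A(o)$. In particular, objects take values in matrices over $\mathfrak A$.

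Direct sums are block diagonal. A projection $E$ in the von Neumann algebra $(\rho,\rho)$ defines the subobject $E\rho(\cdot)$. The zero object counts as the empty direct sum.

For matrices $X,Y$, write $\rho(X)$ and $X\otimes Y$ for the block matrices $(\rho(X_{ij}))$ and $(X_{ij}Y)$. Write $I$ for an identity matrix of any size. The tensor product is $\rho\sigma=\rho\circ\sigma$ on objects, and
$$T\times S=(I\otimes T)\rho(S)\qquad(T\in(\rho,\rho'),\ S\in(\sigma,\sigma'))$$
on arrows. If $\rho$ is localized in $a$ and $X$ has entries in $\mathfrak A(a^\perp)$, then
$$\rho(X)=X\otimes1_\rho.\tag{1}$$

Let $\theta$ denote the scalar flip $\mathbb C^k\otimes\mathbb C^l\to\mathbb C^l\otimes\mathbb C^k$, for any $k,l$. Then $\theta(X\otimes Y)=(Y\otimes X)\theta$ whenever the entries of $X$ commute with those of $Y$.

The symmetry consists of unitaries $\varepsilon(\rho,\sigma)=\varepsilon(\sigma,\rho)^*\in(\rho\sigma,\sigma\rho)$ that are natural and multiplicative:
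$$\varepsilon(\rho',\sigma')(T\times S)=(S\times T)\varepsilon(\rho,\sigma),$$
$$\varepsilon(\rho\sigma,\tau)=(\varepsilon(\rho,\tau)\times1_\sigma)(1_\rho\times\varepsilon(\sigma,\tau)).$$
It is determined by requiring $\varepsilon(\rho,\sigma)=\theta1_{\rho\sigma}$ for objects localized in spacelike separated double cones. The appendix recalls its construction. As usual, it gives unitary representations $\pi\mapsto\varepsilon_\pi\in(\rho^k,\rho^k)$ of the symmetric groups $\mathfrak S_k$.

## 3. Frames

Unitary arrows carry frames to frames. If $\rho$ is localized in $a$, then by Haag duality the intertwining condition for a frame at $a$ says exactly that $v_i$ is a column in $1_\rho\mathfrak A(a)^n$. In particular, all frames have entries in $\mathfrak A$.

Stacking the members of a finite frame at $a$ gives an isometric column $W$ with
$$\rho(AI)W=WA\qquad(A\in\mathfrak A(a^\perp)).\tag{2}$$
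Conversely, the blocks of such a column form a finite frame.

The first lemma contains part (B) of the Theorem.

**Lemma 1.** *The map ${}_a\rho$ is injective if and only if $\rho$ has a frame at $a$. If $\mathfrak A(a)$ is properly infinite, the frame can be chosen to have one element.*

*Proof.* We may assume that $\rho$ is localized in $a$, so that ${}_a\rho(A)=A1_\rho$. A frame gives $A=\sum v_i^*\,{}_a\rho(A)\,v_i$ for $A\in\mathfrak A(a)'$, and hence injectivity.

Conversely, choose a maximal family of nonzero partial isometries $v_i\in1_\rho\mathfrak A(a)^n$ with orthogonal initial projections. It is countable because $H$ is separable. Put $e=1-\sum v_i^*v_i$. Maximality and polar decomposition give $1_\rho\mathfrak A(a)^ne=0$. So the projection $z\in\mathfrak A(a)'$ onto $\overline{\mathfrak A(a)eH}$ satisfies ${}_a\rho(z)=0$. If ${}_a\rho$ is injective, then $z=0$, and so $e=0$.

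Finally, let $s_i\in\mathfrak A(a)$ be isometries with orthogonal ranges. The terms of $v=\sum\rho(s_i)v_i$ have orthogonal ranges. The sum therefore converges strongly in $1_\rho\mathfrak A(a)^n$, and $v^*v=\sum v_i^*v_i=1$. ∎

**Lemma 2.** *A doubly faithful simple object $\gamma$ is an isomorphism of $\mathfrak A$ onto $1_\gamma M_n(\mathfrak A)1_\gamma$. If $\gamma$ is full, there is an object $\beta$ with $\gamma\beta\cong\iota$.*

*Proof.* On each $\mathfrak A(c)$, the map $\gamma$ agrees with ${}_a\gamma$ for any $a\perp c$. It is therefore normal and injective on every local algebra, and isometric on $\mathfrak A$. So it suffices to find a preimage of each $X\in1_\gamma M_n(\mathfrak A(c))1_\gamma$, where $c$ is large enough that $\gamma$ is localized in $c$.

Take $b\perp c$, a unitary $U\in(\gamma,\gamma')$ with $\gamma'$ localized in $b$, and a frame $(w_i)$ for $\gamma'$ at $b$. Naturality and simplicity give
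$$\theta\gamma(U)=\varepsilon(\gamma,\gamma')(1_\gamma\times U)=\pm\,U\times1_\gamma=\pm(I\otimes U)\gamma(1_\gamma).$$
Hence, using (1),
$$\theta\,\gamma(UXU^*)\,\theta^*=(I\otimes U)\gamma(X)(I\otimes U^*)=\gamma'(X)=X\otimes1_{\gamma'}.$$
That is, $\gamma(UXU^*)=1_{\gamma'}\otimes X$. Also $\gamma(w_i)=w_i\otimes1_\gamma$ by (1), so $\gamma(w_i^*UXU^*w_i)=w_i^*w_iX$. Summing over $i$ gives
$$\gamma\Big(\sum_i w_i^*UXU^*w_i\Big)=X.\tag{3}$$
The summation is legitimate because the partial sums are bounded and converge strongly in one local algebra, on which $\gamma$ is normal.

Now let $\gamma$ be full. For each $a$, choose an isometry $W_a$ satisfying (2) for $\gamma$. Since $\gamma(I)W_a=W_a$, we may apply $\gamma^{-1}$ blockwise and define a morphism
$$\beta_a(A)=\gamma^{-1}(W_aAW_a^*).$$
By (2) it is localized in $a$. The matrix $\gamma^{-1}(W_bW_a^*)$ is a unitary in $(\beta_a,\beta_b)$, so $\beta_a$ is an object. Finally, $W_a$ is a unitary in $(\iota,\gamma\beta_a)$. ∎

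## 4. Determinants

Let $\rho$ be localized in $o$. A *left inverse with parameter* $\lambda$ is a unital completely positive map $\phi:1_\rho M_n(\mathfrak A(o))1_\rho\to\mathfrak A(o)$, applied blockwise to larger matrices, such that
$$\phi(\rho(A)X\rho(B))=A\phi(X)B\quad(A,B\in\mathfrak A(o)),\qquad\phi(\varepsilon(\rho,\rho))=\lambda1_\rho.$$
The number $\lambda$ is real because $\varepsilon(\rho,\rho)$ is self-adjoint. For $T\in(\rho^k,\rho^k)$ we have $T\times1_\rho=(I\otimes T)\rho(1_{\rho^k})$. So, whenever $\phi(T)$ is an arrow,
$$\phi(T\times1_\rho)=\phi(T)\times1_\rho.\tag{4}$$

**Lemma 3.** *Let $\phi$ be a left inverse of $\rho$ with parameter $\lambda$. Then $\rho$ has a determinant if and only if $\lambda\ne0$. In that case $\phi^d(P)$ is a nonzero scalar for every determinant $P\rho^d(\cdot)$.*

*Proof.* For $\pi\in\mathfrak S_k$, let $|\pi|$ be $k$ minus the number of cycles of $\pi$. Let $\pi'\in\mathfrak S_{k-1}$ be obtained by deleting $1$ from its cycle and renumbering. If $\pi(1)=1$, then $\varepsilon_\pi=\rho(\varepsilon_{\pi'})$. Otherwise $\pi=\mu\,(1\,2)\,\nu$ with $\mu,\nu$ fixing $1$, and $\pi'=\mu'\nu'$. Since $\phi(\varepsilon_{(1\,2)})=\lambda1_{\rho^{k-1}}$ by (4), we get
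$$\phi(\varepsilon_\pi)=\begin{cases}\varepsilon_{\pi'}&\text{if }\pi(1)=1,\\ \lambda\varepsilon_{\pi'}&\text{otherwise,}\end{cases}\qquad\text{and so}\qquad\phi^k(\varepsilon_\pi)=\lambda^{|\pi|}.\tag{5}$$
Let $\omega\in\mathfrak S_{2d}$ exchange the first $d$ letters with the last $d$. By naturality, $P\rho^d(\cdot)$ is simple exactly when
$$\varepsilon_\omega(P\times P)=\pm P\times P.\tag{6}$$

*Suppose $\lambda=0$.* Then $\phi^{2d}$ extracts the coefficient of the identity permutation. It sends the left side of (6) to $0$ and the right side to $\pm(d!)^{-2}$. So there is no determinant.

*Suppose $\lambda\neq0$.* Let $T$ lie in the span of the $\varepsilon_\pi$, $\pi\in\mathfrak S_k$, and put
$$Y=\varepsilon(\rho^k,\rho)(T\times1_\rho)=\rho(T)\varepsilon(\rho^k,\rho).$$
By (5), $\phi(Y)$ is $\lambda T$ times a unitary. The Schwarz inequality and (4) give
$$\lambda^2\|T\|^2\le\|\phi(Y^*Y)\|\le\|\phi(T^*T)\|.$$
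By iteration, $\phi^k$ is a faithful state on this span. This proves the last assertion of the lemma.

To produce a determinant, consider the representation $u(\pi)=(\operatorname{sgn}\lambda)^{|\pi|}\varepsilon_\pi$. For the antisymmetrizer $q_k\in\mathbb C\mathfrak S_k$,
$$0\le\phi^k(u(q_k))=\frac1{k!}\sum_\pi(-|\lambda|)^{|\pi|}=\frac1{k!}\prod_{j=1}^{k-1}(1-j|\lambda|).$$
As this holds for all $k$, some factor must vanish. So $|\lambda|=1/d$ for an integer $d\ge1$.

Now $\phi^k(u(\pi))=d^{-|\pi|}$ is the normalized trace of $\pi$ acting on $(\mathbb C^d)^{\otimes k}$. Both states are faithful, so $u$ and this permutation representation have the same kernel in $\mathbb C\mathfrak S_k$. Since $\Lambda^d\mathbb C^d$ is one-dimensional, we conclude that $u(q_d)\ne0$ and $u\big((\omega-1)(q_d\otimes q_d)\big)=0$. Thus $P=u(q_d)$ is a nonzero symmetrizer or antisymmetrizer satisfying (6). ∎

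## 5. Proof of part (A)

Both directions use the same left inverse. Given an isometry $R\in(\iota,\sigma\rho)$, choose $o$ in which $\rho$ and $\sigma$ are both localized, and put $\phi(X)=R^*\sigma(X)R$. This map is unital and completely positive, and $\phi(\rho(A)X\rho(B))=A\phi(X)B$. For $T\in(\rho\tau,\rho\tau)$,
$$\phi(T)=(R^*\times1_\tau)(1_\sigma\times T)(R\times1_\tau)\in(\tau,\tau).\tag{7}$$
If $\rho$ is irreducible, $\phi$ is therefore a left inverse with some parameter $\lambda$.

### Necessity

Let $\rho\neq0$ satisfy (C1), rescaled so that $R$ is an isometry. For $T\in(\rho\tau,\rho\tau)$, equation (C1) gives
$$T=(\bar R^*\times1_{\rho\tau})\Big(1_\rho\times\big[(1_\sigma\times T)(R\times1_\tau)\big]\Big).$$
Hence, by (7),
$$\|T\|^2\le\|\bar R\|^2\,\|\phi(T^*T)\|.\tag{8}$$

*Reduction to irreducibles.* By (8), the state $\phi$ on $(\rho,\rho)$ is at least $\|\bar R\|^{-2}$ on each nonzero projection. So $1_\rho$ is a finite sum of minimal projections $E$. Each irreducible subobject $E\rho(\cdot)$ satisfies (C1), with the arrows $(1_\sigma\times E)R$ and $(E\times1_\sigma)\bar R$. We may therefore assume that $\rho$ is irreducible.

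*A determinant exists.* Suppose $\lambda=0$. By (5), the symmetrizers $Q_k\in(\rho^k,\rho^k)$ satisfy $\phi(Q_k)=Q_{k-1}/k$. By induction they are all nonzero, and (8) gives $1\le\|\bar R\|^2/k$ for every $k$. This is impossible. So $\lambda\ne0$, and Lemma 3 gives a determinant.

*Every determinant $\gamma=P\rho^d(\cdot)$ is full.* Put $R_1=R$ and $R_{k+1}=(1_{\sigma^k}\times R\times1_{\rho^k})R_k$. By (7) and Lemma 3,
$$R_d^*(1_{\sigma^d}\times P)R_d=\phi^d(P)\ne0.$$
So $(\iota,\sigma^d\gamma)\neq0$, and by the symmetry $(\iota,\gamma\sigma^d)\ne0$. Given $a$, choose $\tau\cong\sigma^d$ localized in $a$. Since $(\iota,\iota)=\mathbb C1$, there is an isometry $W\in(\iota,\gamma\tau)$. For $A\in\mathfrak A(a^\perp)$,
$$WA=\gamma(A1_\tau)W=\gamma(AI)W.$$
This is (2), so the blocks of $W$ form a finite frame at $a$.

### Sufficiency

Let $\rho$ be irreducible, with a full determinant $\gamma=P\rho^d(\cdot)$. By Lemmas 1 and 2 there is an object $\beta$ with $\beta\gamma\cong\gamma\beta\cong\iota$. So for $\sigma=\beta\rho^{d-1}$ there is an isometry $R\in(\iota,\sigma\rho)$. Its left inverse has parameter $\lambda\ne0$, by Lemma 3.

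*The first equation.* Put $\bar R=\lambda^{-1}\varepsilon(\sigma,\rho)R$. Naturality and multiplicativity give
$$1_\rho\times R=(\varepsilon(\sigma,\rho)\times1_\rho)(1_\sigma\times\varepsilon(\rho,\rho))(R\times1_\rho).$$
By (7), it follows that
$$(\bar R^*\times1_\rho)(1_\rho\times R)=\lambda^{-1}\phi(\varepsilon(\rho,\rho))=1_\rho.$$

*The second equation.* The object $\sigma$ is in general too large to be a conjugate, so we cut it down. Let $e=(1_\sigma\times\bar R^*)(R\times1_\sigma)\in(\sigma,\sigma)$. By (C1),
$$(e\times1_\rho)R=\big(1_\sigma\times[(\bar R^*\times1_\rho)(1_\rho\times R)]\big)R=R,$$
and therefore
$$e^2=(1_\sigma\times\bar R^*)\big([(e\times1_\rho)R]\times1_\sigma\big)=e.$$
Let $p\in(\sigma,\sigma)$ be the range projection of $e$. Then $pe=e$ and $ep=p$, and so $(p\times1_\rho)R=R$. Replace $\sigma$ by $p\sigma(\cdot)$ and $\bar R$ by $(1_\rho\times p)\bar R$. Equation (C1) is unchanged, and the left side of (C2) becomes $pep=p$. So $\rho$ has a conjugate.

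*Direct sums.* Suppose that $(\sigma_j,R_j,\bar R_j)$ is a conjugate of $\rho_j$, for finitely many $j$. Let $V_j$ and $V_j'$ be the inclusions into $\bigoplus\rho_j$ and $\bigoplus\sigma_j$. Then $\sum(V_j'\times V_j)R_j$ and $\sum(V_j\times V_j')\bar R_j$ solve (C1) and (C2) for the sums, because the cross terms vanish. ∎

This completes the proof of the Theorem, and so of Ruzzi's theorem.

## 6. Supplement: homogeneity

Let $\rho$ be localized in $o$. A *presheaf-left inverse* of $\rho$ is a family of unital completely positive maps
$$\varphi_a:1_\rho M_n(\mathfrak A(a)')1_\rho\to\mathfrak A(a)'\qquad(a\perp o)$$
such that $\varphi_a(X\,{}_a\rho(A))=\varphi_a(X)A$, and $\varphi_a$ extends $\varphi_b$ when $a\subset b$. An object is *homogeneous* if every equivalent object has a presheaf-left inverse, for each double cone in which it is localized.

**Proposition.** *Let $\rho$ be irreducible, with a determinant $\gamma=P\rho^d(\cdot)$. Then $\rho$ is homogeneous if and only if $\gamma$ is doubly faithful.*

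In [Ru], an irreducible object has *finite statistics* if it has an injective determinant. So, for properly infinite local algebras, the sectors with conjugates are exactly the homogeneous sectors with finite statistics.

*Proof.* We use a standard connectedness argument. If a function of the double cones $b\perp a$ is unchanged when $b$ shrinks, then it is constant. Indeed, it defines a locally constant function on their union, which is connected.

Equivalent objects have equivalent determinants, so we may transport $\rho$ freely. Let $\rho$ be localized in $o$, and let $a\perp o$.

A unitary $U$ from $\rho$ to an object localized in $b\perp a$ has entries in $\mathfrak A(a^\perp)$. To see this, note that two such unitaries differ by a matrix over $\mathfrak A(b)$. The truth of the assertion thus depends only on $b$ and is unchanged when $b$ shrinks, and it holds for $b=o$.

For $A\in\mathfrak A(c)$ with $c\perp a$, choosing $b\perp a,c$ gives $\rho(A)=U^*AU$. Hence $\rho$ maps $\mathfrak A(a^\perp)$ into $M_n(\mathfrak A(a^\perp))$. By normality, ${}_a\rho$ maps $\mathfrak A(a)'$ into $M_n(\mathfrak A(a)')$, and
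$${}_a\gamma(A)=P\,({}_a\rho)^d(A)=({}_a\rho)^d(A)\,P.\tag{9}$$

*Suppose that $\rho$ is homogeneous.* By connectedness, the maps $\varphi_b$ with $b\perp o$ have a common restriction $\phi$ to $1_\rho M_n(\mathfrak A(o))1_\rho$. Its values lie in $\bigcap_{b\perp o}\mathfrak A(b)'=\mathfrak A(o)$.

For $A\in\mathfrak A(c)$ with $c\supset o$, choose $b\perp c$ and apply $\varphi_b$ to $\varepsilon(\rho,\rho)\rho^2(A)=\rho^2(A)\varepsilon(\rho,\rho)$. This shows that $\phi(\varepsilon(\rho,\rho))\in(\rho,\rho)=\mathbb C1_\rho$. By Lemma 3, $\phi^d(P)$ is a nonzero scalar. By (9),
$$\varphi_a^d({}_a\gamma(A))=\phi^d(P)A,$$
so ${}_a\gamma$ is injective. Since $\rho$ can be transported spacelike to any given $a$, the object $\gamma$ is doubly faithful.

*Suppose that $\gamma$ is doubly faithful.* We claim that, on the range of $1_\gamma$,
$$\gamma(\mathfrak A(a^\perp))'=\gamma(\mathfrak A(a)).$$
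The claim is invariant under equivalence, so we check it with $\gamma$ localized in $a$. An element of the left side then has entries in $\mathfrak A(a)$. By Lemma 2 it equals $\gamma(B)$ for some $B\in\mathfrak A$, and injectivity gives $B\in\mathfrak A(a^\perp)'=\mathfrak A(a)$. The other inclusion is locality.

Return to $\gamma$ localized in $o\perp a$, and take commutants:
$${}_a\gamma(\mathfrak A(a)')=\gamma(\mathfrak A(a^\perp))''=\gamma(\mathfrak A(a))'=PM_{n^d}(\mathfrak A(a)')P.$$
We may therefore define
$$\varphi_a(X)=({}_a\gamma)^{-1}\big(P\,({}_a\rho)^{d-1}(X)\,P\big).$$
These maps are unital and completely positive. They have the module property by (9), and they are compatible because normal extensions are unique. The construction applies to every object equivalent to $\rho$, in any of its localization regions. So $\rho$ is homogeneous. ∎

## Appendix: the symmetry

The symmetry is needed to state the theorem. For completeness, here is the usual construction, following [DHR] and [Ru].

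Given $a\perp b$, choose unitaries $U\in(\rho,\rho')$ and $V\in(\sigma,\sigma')$, with $\rho'$ localized in $a$ and $\sigma'$ in $b$. Naturality forces the definition
$$\varepsilon_{a,b}(\rho,\sigma)=(V\times U)^*\,\theta\,(U\times V).$$
Let $T$ be an arrow between objects localized in $a$, and $S$ an arrow between objects localized in $b$. By (1), $T\times S=S\otimes T$ and $S\times T=T\otimes S$, so $\theta(T\times S)=(S\times T)\theta$. Hence $\varepsilon_{a,b}$ is independent of $U$ and $V$, is natural, and satisfies
$$\varepsilon_{a,b}(\rho,\sigma)^*\varepsilon_{a,b}(\rho,\sigma)=1_{\rho\sigma},\qquad\varepsilon_{a,b}(\rho,\sigma)^*=\varepsilon_{b,a}(\sigma,\rho).$$

In particular, $\varepsilon_{a,b}$ is unchanged when $a$ and $b$ shrink. The set of spacelike pairs of points is connected, so $\varepsilon=\varepsilon_{a,b}$ does not depend on $(a,b)$.

For $A\in\mathfrak A(c)$, take $a,b\perp c$. Then $\rho'\sigma'(A)=A(1_{\sigma'}\otimes1_{\rho'})$, which $\theta$ intertwines with $\sigma'\rho'(A)$. So $\varepsilon(\rho,\sigma)\in(\rho\sigma,\sigma\rho)$.

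Finally, naturality reduces multiplicativity to the case where $\rho,\sigma$ are localized in $a$ and $\tau$ in $b$. There it is the identity $\theta=(I\otimes\theta)(\theta\otimes I)$ for scalar flips.
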